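\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{The exact stability margin of circular geodesics in Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the least total acceleration needed to send a particle from a bound equatorial geodesic of a subextremal Kerr black hole into the horizon. The force may act in any direction and for any length of time. The answer is the smaller of two explicit rapidities: that of braking to the separatrix at apoapsis, and that of boosting to escape energy at periapsis. Below this threshold the particle stays in a bounded region away from the horizon. The proof uses a Lyapunov function whose rate of change never exceeds the proper acceleration. For each spin and sense of rotation there is exactly one circular orbit with the largest margin. In Schwarzschild spacetime it lies between $35M$ and $36M$, and its margin is about $0.067c$. We compare this measure of stability with Jacobi stability.
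\end{abstract}

\section{Introduction}

A timelike circular geodesic in the equatorial plane of a Kerr black hole (BH) is linearly stable when it lies outside the innermost stable circular orbit (ISCO) \cite{BPT}. Singh, Nandan, Joshi, Handa and Giri \cite{Singh} studied these orbits by the Lyapunov and Jacobi methods, applied to the radial equation at fixed energy and angular momentum. Related local analyses are given in \cite{Blaga,YeWei}, and small perturbations of the metric are treated by KAM theory in \cite{Xue}. Such results decide whether an orbit survives a sufficiently small disturbance. They do not say how large a disturbance it survives. The separatrix between bound and plunging geodesics is known exactly \cite{LPG,SW,CLL}, and single kicks normal to the orbit have been examined \cite{Zahrani}. A general force, however, can combine any number of kicks at different places.

The natural size of such a force is the total acceleration of the worldline \cite{CGL}. The closest earlier work is that of Henriques and Nat\'ario \cite{HN}, who derived necessary conditions for minimizing it and applied them to transfers between circular orbits in Schwarzschild spacetime. Nat\'ario \cite{Nat} then determined when a single tangential escape impulse in that spacetime satisfies these conditions. In Newtonian gravity, impulses at the apsides and the choice between direct descent and descent by way of a nearly parabolic orbit are classical \cite{Lawden,Marec,Vinh}. Our two competing manoeuvres are the analogues of these, and the use of the apsides as coordinates also comes from that theory.

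The aim of this paper is to find the global minimum, over all motions in the four-dimensional spacetime and for every spin $|a|<M$. For a stable circular orbit of radius $r$, in units $M=1$ and with $\Delta=r^2-2r+a^2$, the least total acceleration needed to reach the horizon is
\begin{equation}\label{main}
W(r)=\min\left\{\eta-\frac12\ln\Big(1+\frac{2R}{r}\Big),\ \ln\frac{r+\sqrt{2r}}{\sqrt\Delta+a}-\eta\right\},
\qquad \tanh\eta=\frac{\sqrt r-a}{\sqrt\Delta}.
\end{equation}
Here $R$ is the periapsis of the separatrix orbit with apoapsis $r$, given by Eq.~\eqref{whirl} below. A smaller total acceleration produces neither capture nor escape. To our knowledge this threshold is new even for $a=0$.

In Section 2 we define stability under forces. In Section 3 we describe the bound orbits of the Kerr BH. In Section 4 we construct the Lyapunov function and prove the threshold, first for all bound equatorial orbits and then for circular ones. Section 5 compares the result with Jacobi stability, and Section 6 contains the conclusions.

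\section{Stability of a geodesic under forces}

A \emph{motion} is a future-directed timelike worldline, piecewise $C^2$, whose unit velocity $u$ may jump at isolated events. We call the jumps \emph{impulses}. The \emph{total acceleration} is
\begin{equation}
T=\int|\nabla_uu|\,d\tau+\sum(\text{rapidities of the impulses}).
\end{equation}
For a rocket of constant exhaust speed, $T$ determines the fuel used \cite{HN}. The \emph{stability margin} of a geodesic is the infimum of $T$ over all motions that start on it and reach the horizon.

To treat both terms of $T$ together, we fill in each impulse by the boost joining the two velocities at the fixed event. The motion is then a piecewise $C^1$ curve in the unit tangent bundle. We denote its parameter derivative by a dot, so that $\dot T=|Du/ds|$.

For a Killing field $\xi$, the derivative of $g(u,\xi)$ is $g(Du/ds,\xi)$. Since $Du/ds$ is orthogonal to $u$, we obtain the standard estimate (compare \cite{CGL})
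\begin{equation}\label{killing}
\Big|\frac{d}{ds}g(u,\xi)\Big|\le|\xi_\perp|\,\dot T,\qquad |\xi_\perp|^2=g(\xi,\xi)+g(u,\xi)^2\ge0 .
\end{equation}
We shall find a function $W$ of the constants of motion which is positive on bound orbits, vanishes at the boundary of that set, and satisfies $|\dot W|\le\dot T$.

\section{The Kerr BH spacetime}

We put $M=1$. In Boyer--Lindquist coordinates, with $\Sigma=r^2+a^2\cos^2\theta$, the metric is
\begin{equation}\label{metric}
g=-dt^2+(r^2+a^2)\sin^2\theta\,d\phi^2+\frac{2r}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2 .
\end{equation}
The horizon is at $r_+=1+\sqrt{1-a^2}$. We take $-1<a<1$ and let the initial orbit turn towards increasing $\phi$, so that $a<0$ describes retrograde orbits. With $E=-g(u,\partial_t)$ and $L=g(u,\partial_\phi)$, put
\[
x=L-aE,\qquad k=Ex+a,\qquad b=1-E^2,\qquad \rho=\sqrt{r^2+x^2}.
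\]
An equatorial timelike geodesic satisfies $r^2(dr/d\tau)^2=H(r)$, where
\begin{equation}\label{H}
H(r)=\Big(\frac2r-b\Big)\rho^2-k^2=\frac{(Er^2-ax)^2-\Delta\rho^2}{r^2}.
\end{equation}
Its turning points are given by the effective potential,
\begin{equation}
E=\Phi(x,r):=\frac{\sqrt\Delta\,\rho+ax}{r^2},
\end{equation}
and at a turning point $\partial_x\Phi=k/\rho^2$.

\subsection{Circular orbits and the separatrix}

We use the following facts from \cite{BPT}. Let $n=r^{3/2}-3r^{1/2}+2a$. Circular geodesics with $x>0$ exist outside the photon orbit $n=0$ and have
\begin{equation}\label{circ}
E_c=\frac{r^{3/2}-2r^{1/2}+a}{r^{3/4}\sqrt n}>0,\qquad x_c=\frac{r^{3/4}(\sqrt r-a)}{\sqrt n},\qquad k_c=\frac\Delta n>0 .
\end{equation}
They have $E_c<1$ exactly when $r>r_{mb}=(1+\sqrt{1-a})^2$. The function $x_c$ decreases from $+\infty$ to a minimum $x_I$ at the ISCO radius $r_I$, and then increases to $+\infty$. Here $r_+<r_{mb}<r_I$, and $r_I$ is the zero of $r^2-6r+8a\sqrt r-3a^2$ in this range.

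For $0<x\le x_I$, the potential increases with $r$. For $x>x_I$ it has exactly two critical points, both nondegenerate: a maximum $E_u(x)$ at $r_u(x)<r_I$ and a minimum $E_s(x)$ at $r_s(x)>r_I$. Beyond the minimum it increases to $1$. The radius $r_u$ decreases with $x$.

The bound equatorial orbits therefore form the set
\[
\B=\{(E,x):\ x>x_I,\ E_s(x)\le E<\min(1,E_u(x))\}.
\]
On $\B$ we have $k\ge E_s(x)x+a>0$. The apoapsis $r_1$ and periapsis $r_2$ are the solutions of $\Phi=E$ with $r_u<r_2\le r_s\le r_1$.

Fix $r_1>r_I$. The function $E_u(x)-\Phi(x,r_1)$ is negative at $x_I$ and positive at $x_c(r_1)$. At any zero in between, its derivative is $k(\rho(r_u)^{-2}-\rho(r_1)^{-2})>0$. It therefore has a single zero $x_*(r_1)$, which is smooth and increasing because $\partial_r\Phi(x_*,r_1)>0$. Thus $\B$ is also described by
\begin{equation}\label{B}
r_1>r_I,\qquad x_*(r_1)<x\le x_c(r_1),\qquad E=\Phi(x,r_1).
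\end{equation}
The curve $x=x_*$ is the separatrix. Its periapsis $R(r_1)=r_u(x_*)$ decreases from $r_I$ to $r_{mb}$ as $r_1$ goes from $r_I$ to infinity.

\subsection{The roots of the radial equation}

The cubic $rH(r)$ has a third root $r_3$ besides $r_1$ and $r_2$. Since $H<0$ just below $r_2$ and $H(r_+)\ge0$, we have $r_+\le r_3<r_2$. Write $\sigma=r_1+r_2+r_3$, $s_i=\sigma-r_i$ and $\rho_i=\rho(r_i)$. Vieta's formulae give, for $\{i,j,l\}=\{1,2,3\}$,
\begin{equation}\label{vieta}
b=\frac2\sigma,\qquad x^2=\frac{r_1r_2r_3}{\sigma},\qquad k^2=\frac{2s_1s_2s_3}{\sigma^2},\qquad \rho_i^2=\frac{r_is_js_l}{\sigma}.
\end{equation}
On the separatrix $r_2=r_3=R$. Equations \eqref{circ} and \eqref{vieta} then give the known relation \cite{LPG}
\begin{equation}\label{whirl}
r_1=\frac{2R(\sqrt R-a)^2}{R^2-(2\sqrt R-a)^2},\qquad r_{mb}<R<r_I .
\end{equation}
Moreover $x_*^2=r_1R^2/(r_1+2R)$ increases to $r_{mb}^2$. Hence $r_{mb}^{-2}<(R^{-1}+r_1^{-1})^2$, that is,
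\begin{equation}\label{Rbound}
\frac1R>\frac1{r_{mb}}-\frac1{r_1}.
\end{equation}

Define
\begin{equation}\label{delta}
\delta_i=\frac{Er_i^2-ax}{\rho_i}=E\rho_i-\frac{kx}{\rho_i}.
\end{equation}
By \eqref{H}, $\delta_i^2=\Delta(r_i)$. Both $\delta_1$ and $\delta_2$ are positive, but $\delta_3$ can have either sign. We also need the variables
\[
y=\frac{r_2}{r_1},\quad \zeta=\frac{r_3}{r_2},\quad \nu=\frac{R}{r_2},\quad Z=(1+y)\zeta,\quad w=\sqrt{\frac{(1+y)\nu}{2}},\quad \kappa=\max\Big(1,\frac{r_3}{R}\Big),
\]
where $R=R(r_1)$, and
\[
q=\sqrt{(1+\zeta)(1+\zeta y)}=\sqrt{\frac{s_1s_2}{r_1r_2}}=\frac{\rho_3}{x}.
\]
We shall see in Section 4.1 that $R<r_2$, so $0<\nu,w<1$.

\begin{lemma}\label{third}
If $\delta_3\ge0$, then $r_3<R$. In all cases $\kappa\le2/(1+2w-w^2)$.
\end{lemma}
\begin{proof}
If $\delta_3\ge0$, then $\Phi(x,r_3)=E$. Since $\Phi>E$ on $[r_u(x),r_2)$, we get $r_3<r_u(x)<r_u(x_*)=R$.

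The second assertion is trivial for $\kappa=1$. Suppose that $r_3=\kappa R>R$, so that $\delta_3<0$. Using $a=k-Ex$, \eqref{delta} and \eqref{vieta},
\[
\delta_3+aq=k\Big(q-\frac1q\Big)=r_3\sqrt{\frac{2s_3}{r_1r_2}}=2\kappa w\sqrt R .
\]
Now $aq<q\le1+Z/2=1+\kappa w^2$ and $R>r_+>1$. Therefore
\[
\kappa-1\le r_3-r_+\le\sqrt{\Delta(r_3)}=-\delta_3\le1+\kappa w^2-2\kappa w,
\]
which is the required bound.
\end{proof}

\section{Lyapunov stability analysis}

\subsection{The effect of a force}

At an equatorial turning point,
\[
u=\cosh\eta\;\frac{(r^2+a^2)\partial_t+a\partial_\phi}{r\sqrt\Delta}+\sinh\eta\;\frac{a\partial_t+\partial_\phi}{r},\qquad x=r\sinh\eta .
\]
A tangential impulse changes $\eta$ by its signed rapidity. At the apsis $r_j$ it therefore moves $(E,x)$ along the vector field
\[
X_j=\frac{k}{\rho_j}\,\partial_E+\rho_j\,\partial_x .
\]
We write $X=X_2$ for the periapsis and $Y=X_1$ for the apoapsis.

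At a root $r_i$ we have
\[
\partial_EH=2\delta_i\rho_i,\qquad \partial_xH=-\frac{2k\delta_i}{\rho_i},\qquad \partial_rH=-\frac{b(r_i-r_j)(r_i-r_l)}{r_i}.
\]
By \eqref{vieta}, $k/(\rho_i\rho_j)=\sqrt{2/(r_ir_js_l)}$. Implicit differentiation of $H(r_i)=0$ gives
\begin{equation}\label{flow}
X_jr_j=0,\qquad X_jr_i=\frac{\sigma\delta_i}{r_i-r_l}\sqrt{\frac{2r_is_l}{r_j}} .
\end{equation}
In particular $Xr_1>0$ and $Yr_2>0$. At fixed $r_1$, the periapsis thus increases with $x$ from $R(r_1)$ to $r_1$. Hence $(r_1,r_2)$ are coordinates on $\B$, with $r_1>r_I$ and $R(r_1)<r_2\le r_1$, and
\[
\partial_{r_1}=A\,X,\qquad \partial_{r_2}=B\,Y,\qquad A=\frac1{Xr_1},\quad B=\frac1{Yr_2}.
\]
The coefficients $A,B$ extend continuously to the circular orbits $r_1=r_2$, where $A=B>0$. So $E$, $x$ and $r_3$ are $C^1$ functions of $(r_1,r_2)$ up to that diagonal. On it, $X$ and $Y$ mean $A^{-1}\partial_{r_1}$ and $B^{-1}\partial_{r_2}$.

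We call a state \emph{confined} if $(E,x)\in\B$ and $r_2\le r\le r_1$. The state need not be equatorial: $r_1$ and $r_2$ are always computed from $(E,x)$ as above. The next lemma shows that no force is more effective than tangential impulses at the apsides.

\begin{lemma}\label{force}
Every state outside the horizon satisfies $H(r)\ge0$ and
\begin{equation}\label{lat}
H(r)\ge(2/r-b)\,\Delta\cos^2\theta .
\end{equation}
Confined states form an open set. Along a motion through confined states, $r_1$ and $r_2$ are locally Lipschitz, and almost everywhere
\begin{equation}\label{cost}
A|\dot r_1|+B|\dot r_2|\le\dot T .
\end{equation}
\end{lemma}
\begin{proof}
For constants $\alpha,\beta$, let $\xi=(a\beta-\alpha)\partial_t+\beta\partial_\phi$, so that $g(u,\xi)=\alpha E+\beta x$. With $c=\cos\theta$, Eq.~\eqref{metric} gives
\[
g(\xi,\xi)=-(\alpha-a\beta)^2+\beta^2(r^2+a^2)(1-c^2)+\frac{2r(\alpha-a\beta c^2)^2}{r^2+a^2c^2}.
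\]
By the Cauchy--Schwarz inequality, $(\alpha-a\beta c^2)^2\le(\alpha^2/r^2+\beta^2c^2)(r^2+a^2c^2)$. Hence
\begin{equation}\label{P}
0\le|\xi_\perp|^2\le P_r(\alpha,\beta)-\Delta c^2\beta^2,\qquad P_r(\alpha,\beta)=\Big(\frac2r-b\Big)\alpha^2+2k\alpha\beta+\rho^2\beta^2 .
\end{equation}
The quadratic forms $P_r$ and $P_r-\Delta c^2\beta^2$ are thus nonnegative. Taking their determinants gives $H\ge0$ and \eqref{lat}.

A confined state satisfies the strict inequalities
\[
x>x_I,\qquad E<\min(1,E_u),\qquad r>r_u,\qquad Er^2-ax>0 .
\]
They persist for nearby states. The last one and $H\ge0$ give $E\ge\Phi(x,r)$, so these states are confined too.

The form $P_r(\alpha,\beta)$ is convex in $r$. At $r=r_j$ it equals $\lambda(X_j)^2$, where $\lambda=\alpha\,dE+\beta\,dx$. Equations \eqref{killing} and \eqref{P} therefore give, for every $\lambda$,
\begin{equation}\label{dual}
|\alpha\dot E+\beta\dot x|\le\dot T\max(|\lambda(X)|,|\lambda(Y)|).
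\end{equation}
Where $r_1>r_2$, the vectors $X,Y$ are independent and $(\dot E,\dot x)=A\dot r_1X+B\dot r_2Y$. Choosing $\lambda(X)=\operatorname{sign}\dot r_1$ and $\lambda(Y)=\operatorname{sign}\dot r_2$ proves \eqref{cost} there.

On the closed set of parameter values where $r_1=r_2$, both radii equal $r_s(x)$, which is locally Lipschitz. Together with the bound on the complementary intervals, this shows that $r_1,r_2$ are locally Lipschitz. Almost everywhere on that closed set, $\dot r_1=\dot r_2$ and $\dot x=\rho(A+B)\dot r_1$. Since \eqref{dual} gives $|\dot x|\le\rho\dot T$ there, \eqref{cost} again follows.
\end{proof}

\subsection{The Lyapunov function}

Define on $\B$
\begin{align}
W_1&=\arsinh\frac{x}{r_1}-h(r_1),\qquad h=\arsinh\frac{x_*}{r_1}=\frac12\ln\Big(1+\frac{2R}{r_1}\Big),\label{W1}\\
W_2&=\int_E^1\frac{de}{\sqrt{e^2-1+2/r_2}}=\ln\frac{1+\sqrt{2/r_2}}{E+k/\rho_2},\label{W2}\\
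W&=\min(W_1,W_2).
\end{align}
Both functions are positive, and
\[
YW_1=1,\qquad XW_2=-1 .
\]
Thus $W_1$ is the rapidity needed to brake to the separatrix at apoapsis, and $W_2$ is the rapidity needed to reach $E=1$ at periapsis. Since $1-E\le2/\sigma$ and $2/r_2-b=2s_2/(\sigma r_2)\ge1/r_2$, we have
\begin{equation}\label{far}
W_2\le\frac{2\sqrt{r_2}}{\sigma}\le\frac1{\sqrt{r_1}} .
\end{equation}

The main step is to bound the two remaining derivatives, $XW_1$ and $YW_2$, where the corresponding function is the smaller one. We first compute them. From \eqref{W1},
\begin{equation}\label{XW}
XW_1=\frac{\rho_2}{\rho_1}-\Big(\frac{x}{r_1\rho_1}+h'\Big)Xr_1 .
\end{equation}
The bracket is positive because $x_*'>0$ and $x>x_*$. Hence
\begin{equation}\label{upper}
XW_1<1 .
\end{equation}

Put
\[
I=\frac{r_1\delta_1}{Xr_1}=\frac{r_1-r_3}{\sigma}\sqrt{\frac{r_1r_2}{2s_3}}>0 .
\]
Equations \eqref{vieta} and \eqref{delta} give
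\[
\frac{\delta_1x}{\rho_1}=k-a-\frac{kr_2r_3}{s_2s_3},\qquad I\,\frac{\rho_2}{\rho_1}=\frac{kr_2(r_1-r_3)}{2s_2s_3}.
\]
Multiplying \eqref{XW} by $I$, we find
\[
I\,XW_1=F-J,\qquad J=\frac{k(2r_1+r_2)}{2s_3},\qquad F=a-r_1\delta_1h' .
\]
The function $F$ depends on $r_1$ only. On the separatrix, $W_1$ vanishes and $X$ is tangent, since its slope is $k/\rho(R)^2=E_u'(x)$. So $F$ is the value of $J$ at $r_2=r_3=R$:
\begin{equation}\label{F}
F=\sqrt R\;\frac{2r_1+R}{r_1+2R}=\sqrt{r_2\nu}\;\frac{2+z}{1+2z},\qquad z=\nu y .
\end{equation}
Let $G=J-I$. Then
\[
G=\sqrt{\frac{r_1r_2}{2s_3}}\;\frac{(2r_1+r_2)q-r_1+r_3}{\sigma}.
\]
Using $q^2-1=r_3\sigma/(r_1r_2)$, this becomes
\begin{equation}\label{G}
G=\sqrt{\frac{r_2}{2(1+y)}}\;N,\qquad N=1+\frac{\zeta(2+y)}{1+q}.
\end{equation}
We have obtained
\begin{equation}\label{key}
X(W_1-W_2)=XW_1+1=\frac{F-G}{I}.
\end{equation}

For the other derivative, write $m=2/r_2$ and use
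\[
\int_E^1\frac{de}{(e^2-1+m)^{3/2}}=\frac{b}{\sqrt m\,\sqrt{m-b}\,\big(\sqrt{m-b}+E\sqrt m\big)} .
\]
With $m-b=ms_2/\sigma$ and \eqref{flow}, differentiation of \eqref{W2} gives
\begin{equation}\label{YW}
YW_2=\Theta-\frac{\rho_2}{\rho_1},\qquad \Theta=\frac{\sigma\delta_2\sqrt{s_3}}{(r_2-r_3)\sqrt{r_1s_2}\,(\sqrt{s_2}+E\sqrt\sigma)}>0 .
\end{equation}

The next three lemmas control the signs in \eqref{key} and \eqref{YW}.

\begin{lemma}\label{apriori}
If $G\ge F$, then $Z<0.38$. If in addition $\delta_3\ge0$, then $Z<0.23$.
\end{lemma}
\begin{proof}
Since $q\ge1+\zeta y$, we have $N\le2(1+Z)/(2+\zeta y)$. This bound increases with $\zeta$, and $\zeta\le\kappa\nu$. Hence $N\le2(1+2\kappa w^2)/(2+z)$, and
\begin{equation}\label{ratio}
\frac GF\le\frac{(1+2\kappa w^2)(1+2z)}{w(2+z)^2}.
\end{equation}
The function $(1+2z)/(2+z)^2$ increases on $[0,1]$, and $z\le w^2<1$. Thus $G\ge F$ implies
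\begin{equation}\label{poly}
(1+2\kappa w^2)(1+2w^2)\ge w(2+w^2)^2 .
\end{equation}

If $\delta_3\ge0$, then $\kappa=1$ by Lemma \ref{third}, and \eqref{poly} reads
\[
(1-w)\,w^2(j^2-3j-1)\ge0,\qquad j=w+1/w .
\]
So $j>3.3$, $w<0.339$, and $Z\le2w^2<0.23$.

In general, Lemma \ref{third} gives
\begin{equation}\label{kap}
1+2\kappa w^2\le\frac{1+2w+3w^2}{1+2w-w^2}.
\end{equation}
Inserting this in \eqref{poly} and clearing the denominator gives
\[
(1-w)(1-w-4w^2-2w^4+w^5-w^6)\ge0 .
\]
It follows that $1-w-4w^2>0$, so $w<0.391$. The function $4w^2/(1+2w-w^2)$ is increasing, and therefore
\[
Z\le2\kappa w^2\le\frac{4w^2}{1+2w-w^2}<0.38 .\qedhere
\]
\end{proof}

A \emph{ray} is the curve on which $r_2$ is fixed and $r_1$ increases to infinity, so that $y$ decreases to zero. It stays in $\B$ because $R$ is decreasing.

\begin{lemma}\label{cross}
If $G\ge F$ at a point, then $G>F$ at all later points of its ray.
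\end{lemma}
\begin{proof}
It suffices to show that $d\ln(G/F)/dy<0$ along the ray wherever $G=F$.

Along the ray, $\nu$ increases with $y$. At fixed $y$, $F$ increases with $\nu$, because
\[
\nu\,\partial_\nu\ln F=\frac12-\frac{3z}{(2+z)(1+2z)}>0 .
\]
Using $G=F$ to eliminate $\nu$, we get
\[
-\frac{d\ln F}{dy}\le\frac{3\nu}{(2+z)(1+2z)}=\frac{3N^2}{2(1+y)}\,\frac{1+2z}{(2+z)^3}\le\frac{16}{81}\,\frac{N^2}{1+y}.
\]
Here we used that $(1+2z)/(2+z)^3$ has maximum $32/243$, at $z=1/4$. With $\zeta'=d\zeta/dy$ and subscripts for the partial derivatives of $N(y,\zeta)$, it remains to prove
\begin{equation}\label{goal}
S:=\frac{(1+y)(N_y+N_\zeta\zeta')}{N}+\frac{16}{81}N^2<\frac12 .
\end{equation}

Let $d=\sqrt{1+Z}-1$. The function $q$ increases in both variables, $\zeta q_\zeta\le q$, and $q^2\ge1+Z$. Therefore \eqref{G} gives
\[
(1+y)N_y\le\frac{Z}{1+q}\le d,\qquad 0<N_\zeta\le\frac{N-1}{\zeta},\qquad 1\le N\le1+2d .
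\]
The ratio $Xr_3/Xr_1$ from \eqref{flow} gives
\[
\zeta'=\frac{r_1}{r_2}\,\frac{\delta_3}{\delta_1}\sqrt{\frac{\zeta(1+\zeta)}{1+y}} .
\]

Suppose first that $\delta_3\le0$. Then $\zeta'\le0$, and Lemma \ref{apriori} gives $d<0.175$ and $N<1.35$. So
\[
S\le\frac{0.175}{N}+\frac{16}{81}N^2 .
\]
This function is convex, and it is less than $0.49$ at both $N=1$ and $N=1.35$.

Suppose next that $\delta_3>0$. Then $Z<0.23$, $d<0.11$ and $N<1.22$. Since $\Delta/r^2$ increases for $r\ge r_+$, we have $\delta_3/\delta_1\le r_3/r_1$. Hence
\[
(1+y)N_\zeta\zeta'\le(N-1)\sqrt{Z(1+\zeta)}\le0.54\,(N-1),
\]
and
\[
S\le\frac{0.11+0.54(N-1)}{N}+\frac{16}{81}N^2 .
\]
This function is increasing, and it is less than $0.49$ at $N=1.22$. Thus \eqref{goal} holds in both cases.
\end{proof}

\begin{lemma}\label{Ybound}
If $G\ge F$ somewhere on the ray of a point, then $YW_2<1$ at that point.
\end{lemma}
\begin{proof}
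By Lemma \ref{cross}, $G>F$ for all large $r_1$ on the ray. As $r_1\to\infty$, we have $z\to0$ and $w\to w_0=\sqrt{r_{mb}/(2r_2)}$. Taking the limit in \eqref{ratio} and \eqref{kap} gives
\[
1-2w_0-5w_0^2+4w_0^3\ge0 .
\]
This cubic decreases on $[0,1]$ and is negative at $1/\sqrt{10}$. Therefore $r_2>5r_{mb}$.

We return to the given point. Equation \eqref{Rbound} gives $1/\nu>5-y\ge4$. Since $w\ge\sqrt{\nu/2}$, Lemma \ref{third} gives
\[
\frac1\zeta\ge\frac{1+2w-w^2}{2\nu}\ge\frac1{2\nu}+\frac1{\sqrt{2\nu}}-\frac14>3 .
\]
We now estimate the factors of $\Theta$. From $E>E^2=1-2/\sigma>1-1/r_2$ we get $\delta_2\le r_2-1\le Er_2$. From $s_2\ge\sigma/2$ we get $\sqrt{s_2}+E\sqrt\sigma\ge E\sqrt\sigma\,(1+2^{-1/2})$. Finally,
\[
\Big(1+\frac{\rho_2}{\rho_1}\Big)\sqrt{r_1s_2}=\sqrt{r_1s_2}+\sqrt{r_2s_1}\ge s_3,\qquad \frac{\sigma}{s_3}\le1+\frac\zeta2<\frac76 .
\]
Combining these,
\[
\frac{\Theta}{1+\rho_2/\rho_1}\le\frac{\sqrt{\sigma/s_3}}{(1-\zeta)(1+2^{-1/2})}<\frac{3\sqrt{7/6}}{2(1+2^{-1/2})}<0.95 .
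\]
The claim follows from \eqref{YW}.
\end{proof}

\begin{proposition}\label{lip}
Where $W_1\le W_2$ we have $|XW_1|<1$. Where $W_2\le W_1$ we have $|YW_2|<1$.
\end{proposition}
\begin{proof}
On a ray, $x^2\le r_2^2$ by \eqref{vieta}. Hence $W_1\to0$ as $r_1\to\infty$, and so does $W_2$ by \eqref{far}.

If $G\ge F$ at a point, then \eqref{key} and Lemma \ref{cross} show that $W_1-W_2$ decreases strictly to zero along its ray. So $W_1>W_2$ at that point. Consequently $W_1\le W_2$ implies $G<F$, that is, $XW_1>-1$. The upper bound is \eqref{upper}.

If $G<F$ on the whole ray of a point, then $W_1-W_2$ increases strictly to zero, so $W_1<W_2$ at that point. Consequently $W_2\le W_1$ implies the hypothesis of Lemma \ref{Ybound}, and $YW_2<1$. The lower bound follows from $\Theta>0$ and $\rho_2\le\rho_1$.
\end{proof}

\subsection{For bound geodesics}

\begin{theorem}\label{T1}
Let $|a|<1$, and let $W_0$ be the value of $W$ at a confined state.
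\begin{enumerate}
\item[(i)] Along any motion starting from this state, as long as $T<W_0$, the state remains confined and
\[
W\ge W_0-T,\qquad r_{mb}<r\le(W_0-T)^{-2}.
\]
\item[(ii)] If the state lies on an equatorial geodesic, then for every $\varepsilon>0$ there is a motion with at most two impulses and $T<W_0+\varepsilon$ that reaches the horizon. The stability margin is therefore exactly $W_0$.
\item[(iii)] If moreover $W_2\le W_1$, then $W_0$ is also the least total acceleration for escape to infinity. It is attained by one tangential impulse at periapsis.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) While the state is confined, $W$ is locally Lipschitz along the motion. Almost everywhere, $\dot W=\dot W_i$ for an index $i$ with $W_i=W$. Lemma \ref{force}, Proposition \ref{lip} and the identities $YW_1=1$, $XW_2=-1$ give
\[
|\dot W|\le A|\dot r_1|\,|XW_i|+B|\dot r_2|\,|YW_i|\le\dot T .
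\]
Hence $W\ge W_0-T$.

For $\varepsilon>0$, the set $\{W\ge\varepsilon\}$ is compact in the coordinates \eqref{B}. Indeed, \eqref{far} bounds $r_1$, and $W_1\ge\varepsilon$ keeps $x$ away from $x_*$. The latter also keeps $r_1$ away from $r_I$, where $x_c-x_*\to0$. The state is therefore still confined at the end of any parameter interval on which it is confined and $T$ stays bounded away from $W_0$. Since confinement is an open condition, it persists as long as $T<W_0$. The bounds on $r$ follow from $r_2>R>r_{mb}$ and \eqref{far}.

(ii) Coast to apoapsis and brake with rapidity slightly larger than $W_1$. The new $x$ is slightly less than $x_*(r_1)$, so $E>\Phi(x,r)$ for $r_+\le r<r_1$. The particle falls to the horizon.

Alternatively, coast to periapsis and accelerate with rapidity slightly smaller than $W_2$. This moves the orbit arbitrarily far along its ray, where $W_1$ is arbitrarily small. Then apply the first manoeuvre. The total can be made less than $W_2+\varepsilon$.

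(iii) An impulse of rapidity $W_2$ at periapsis gives $E=1$, with $\Phi<1$ for $r>r_2$. The particle escapes. By (i), no smaller total acceleration allows this.
\end{proof}

\subsection{For circular geodesics}

\begin{theorem}\label{T2}
Let $|a|<1$. The circular geodesic of radius $r>r_I$ has the stability margin $W(r)$ of Eq.~\eqref{main}, with $R$ given by \eqref{whirl} for $r_1=r$. There is a unique radius $r_{\max}(a)>r_I$ at which the two entries of \eqref{main} are equal.

On $(r_I,r_{\max}]$ the margin is the first entry and increases strictly from zero. On $[r_{\max},\infty)$ it is the second entry and decreases strictly to zero. For $r\ge r_{\max}$, a single tangential impulse is a globally optimal escape.
\end{theorem}
\begin{proof}
By \eqref{circ}, $x_c/\rho=(\sqrt r-a)/\sqrt\Delta=\tanh\eta$. At a turning point, $E+k/\rho=e^\eta(\sqrt\Delta+a)/r$. Thus $W_1$ and $W_2$ are the two entries of \eqref{main}, and Theorem \ref{T1} applies.

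Along the circular orbits, $d/dr=A(X+Y)$. By Proposition \ref{lip},
\[
\frac{dW_1}{dr}=A(XW_1+1)>0\ \text{ where }W_1\le W_2,\qquad
\frac{dW_2}{dr}=A(YW_2-1)<0\ \text{ where }W_2\le W_1 .
\]
So $W_1-W_2$ has positive derivative at each of its zeros, and has at most one zero. As $r\to r_I$, $W_1\to0$ while $W_2$ has a positive limit. As $r\to\infty$, $\sqrt r\,W_1\to1$ and $\sqrt r\,W_2\to\sqrt2-1$. The zero therefore exists, and the remaining assertions follow.
\end{proof}

\begin{corollary}
A circular geodesic with $r>r_I$ is orbitally Lyapunov stable under simultaneous small changes of the initial state, in any direction, and forces of small total acceleration.
\end{corollary}
\begin{proof}
Nearby initial states are confined, and by Theorem \ref{T1} the motion stays in a fixed compact subset of $\B$. There $A$ and $B$ have a positive lower bound, so \eqref{cost} keeps $r_1$ and $r_2$ close to the initial radius. Then $r$, $E$ and $x$ stay close to their circular values and $H(r)$ stays small. Since $2/r-b\ge k^2/\rho^2>0$, Eq.~\eqref{lat} keeps $\cos\theta$ small. The normalization of $u$ then keeps $u^r$ and $u^\theta$ small.
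\end{proof}

For the Schwarzschild BH, $R=4r/(r-2)$ and
\begin{equation}\label{schw}
W_1=\artanh\frac1{\sqrt{r-2}}-\artanh\frac4{r+2},\qquad
W_2=\artanh\sqrt{\frac2r}-\artanh\frac1{\sqrt{r-2}} .
\end{equation}
Table \ref{tab} lists some values. It shows that $35<r_{\max}(0)<36$, with a largest margin of about $0.067$.

\begin{table}[ht]
\centering
\caption{Rounded values of Eq.~\eqref{schw}. The margin is the smaller entry in each column.}\label{tab}
\medskip
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$r/M$ & 6 & 10 & 20 & 35 & 36 & 100\\ \hline
$W_1$ & 0 & 0.0229 & 0.0564 & 0.0673 & 0.0676 & 0.0621\\
$W_2$ & 0.1092 & 0.1117 & 0.0872 & 0.0679 & 0.0670 & 0.0410\\ \hline
\end{tabular}
\end{table}

In the prograde extremal limit $a\to1$ we have $R\to1$, and
\[
W_1\to\frac12\ln\frac{r+2\sqrt r}{r+2},\qquad W_2\to\ln\frac{\sqrt r+\sqrt2}{\sqrt{r+2\sqrt r}} .
\]
These two functions are equal near $r=6.2$, where their value is about $0.155$.

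\section{Jacobi stability}

In \cite{Singh} the Kosambi--Cartan--Chern theory is applied to the radial equation $d^2r/d\tau^2=-V'(r)$, where $2V=E^2-H/r^2$. The deviation curvature is $P^1_1=-V''$, and Jacobi stability means $P^1_1<0$. On a circular geodesic, \eqref{circ} gives
\begin{equation}
P^1_1=-\frac{r^2-6r+8a\sqrt r-3a^2}{r^{7/2}\,n}.
\end{equation}
The orbit is thus Jacobi stable exactly when $r>r_I$. The limiting radii tabulated in \cite{Singh} differ from $r_I$ for $a\ne0$, because the energy is fixed there at $1$ instead of its circular value.

For a circular orbit with $r\le r_I$, an arbitrarily small braking impulse gives $0<x<x_c(r)$. Then $\Phi(x,\cdot)$ increases on $(r_+,r]$, and the particle plunges. Together with Theorem \ref{T2}, this shows that a timelike circular geodesic has a positive stability margin if and only if it is Jacobi stable.

The two notions rank the stable orbits very differently. For $a=0$,
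\[
-P^1_1=\frac{r-6}{r^3(r-3)},
\]
which is largest at $r=5+\sqrt7\approx7.6$. The margin is largest between $r=35$ and $r=36$. The orbit with the strongest local restoring force is therefore far from the one that is hardest to drive into the BH.

\section{Conclusions}

We have found the exact stability margin of every bound equatorial geodesic of a subextremal Kerr BH, for forces of arbitrary direction and duration. The margin is $\min(W_1,W_2)$. Continuous thrust, repeated impulses and changes of the orbital plane cannot lower it. For circular orbits it is given by Eq.~\eqref{main}, and it has a single maximum at $r_{\max}(a)$. Inside that radius, direct braking is an optimal route to the horizon. Outside it, the cheaper route first takes the particle almost to infinity, and the threshold for capture equals the threshold for escape.

Two questions remain open here. For inclined confined states, Theorem \ref{T1} gives only a lower bound on the margin, since the proof does not use the Carter constant. For circular orbits with $r<r_{\max}$, the least total acceleration for escape lies between $W_1$ and $W_2$, and we have not determined its value.

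\end{document}
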